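\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf N}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ltr}{\mathbf L^{[r]}_{\lambda,t}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pp}[1]{\par\bigskip{\bf #1}}
\newcommand{\pf}{\par\medskip{\it Proof. }}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\sloppy

\title{On the growth of slope subspaces in the cohomology of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract } Let $\Gamma$ be an arithmetic subgroup of a semisimple group with $s$ positive roots. Mahnkopf proved that the slope $\le\beta$ subspace of $H^i(\Gamma,L)$ has dimension bounded independently of the irreducible representation $L$, and later that this dimension is $O(\beta^s)$. We prove the bound $O(\beta^{s-1})$, again uniformly in $L$, unless the group has discrete series and $i$ is the middle degree. In that remaining case, for Iwahori level at a split prime, the optimal bound has exact order $|\chi|\beta^s$, where $\chi$ is the Euler characteristic. For Bianchi groups at such a level it has exact order $\beta$. The proofs rest on an asymptotic formula for the size of the cohomology of truncated highest weight modules.

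\vspace{0.8cm}

\centerline{\bf\large Introduction}

\pp{(0.1)} The Gouv\^ea--Mazur Conjecture predicts, among other things, that the number of eigenforms of fixed level and bounded slope stays bounded as the weight varies. For ${\rm GL}_2$ over $\Q$ this goes back to Hida in slope $0$, and Wan and Buzzard obtained bounds which are linear in the slope (cf. [Hi], [W], [Bu]). Pande proved boundedness over imaginary quadratic fields (cf. [P]). Mahnkopf proved it for all $\Q$-split reductive groups in [M 1]. In [M 2] he made this quantitative: the slope $\le\beta$ subspace has dimension at most $m\beta^s+n$, where $s$ is the number of positive roots. His constants come from the number of cells of the locally symmetric space, and he leaves open whether they can be interpreted in terms of the arithmetic group. For definite unitary groups, Ye obtained upper and lower bounds of the corresponding order for Newton polygons of $p$-adic automorphic forms (cf. [Y]).

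\pp{(0.2)} We show that the exponent $s$ is needed in at most one cohomological degree. Let $\G$ be a connected reductive group over $\Q$ with derived group $\G'\ne1$, and let $p$ be any prime. Let $E/\Q_p$ be a finite extension which splits $\G$. We fix a split reductive model of $\G_E$ over the integers $\OO$ of $E$, a split maximal torus $\T$ of it, and a set $\Phi^+$ of positive roots; we put $s=\#\Phi^+$. For $\nu\in X(\T)$ and $t\in\T(E)$ we write $\la\nu,t\ra=v_p(\nu(t))$, and we call $t$ {\it strictly dominant} if $\la\alpha,t\ra>0$ for all $\alpha\in\Phi^+$. Let $L_\lambda$ be the irreducible representation over $E$ of highest weight $\lambda$.

Let $X$ be the symmetric space of $\G'(\R)$. We call $i$ the {\it discrete series degree} if $\G'(\R)$ has a compact Cartan subgroup and $2i=\dim X$. Many groups have no such degree, for example ${\rm GL}_n$ with $n\ge3$, and ${\rm GL}_2$ over a number field which is not totally real.

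Let $\Gamma\le\G'(\Q)$ be an arithmetic subgroup contained in $\G(\OO)$, and let $h\in\G(\Q)\cap\G(\OO)t\G(\OO)$ with $t$ strictly dominant. The normalized Hecke operator $\TT=\lambda(t)\,\Gamma h\Gamma$ acts on $H^i(\Gamma,L_\lambda)$. Its {\it slopes} are the valuations of its eigenvalues, and $d(\lambda,i,\beta)$ denotes the number of slopes $\le\beta$, counted with multiplicity. This includes the situation of [M 1] and [M 2], where $\G$ is $\Q$-split, $h=t$, and $\Gamma$ is subject to a level condition at $p$.

\pp{Theorem 1 }(cf. (5.1)). {\it If $i$ is not the discrete series degree, then there is a constant $C$ such that
$$
d(\lambda,i,\beta)\le C\beta^{s-1}
$$
for all dominant weights $\lambda$ and all $\beta\ge1$. In the discrete series degree the same holds with exponent $s$.}

\medskip

Our second result shows that both exponents are attained. Assume that $\G$ is semisimple and split over $\Q_p$, and that $t\in\T(\Q_p)$ is strictly dominant. Let $Y$ be the locally symmetric space of Iwahori level at $p$ and sufficiently small level away from $p$, and now let $d(\lambda,i,\beta)$ refer to the normalized Hecke operator of $t$ on $H^i(Y,L_\lambda)$ (cf. (4.3)). Let $\chi$ be the Euler characteristic of $Y$. We put $b_i=|\chi|$ in the discrete series degree, where this number is positive, and $b_i=0$ otherwise. Finally, we set
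$$
l=\sum_{\alpha\in\Phi^+}\la\alpha,t\ra,\qquad \Pi=\prod_{\alpha\in\Phi^+}\la\alpha,t\ra,\qquad a_+=\max(a,0).
$$

\pp{Theorem 2 }(cf. (4.4), (5.2), (5.3)). {\it The following hold for $\beta\ge1$, with implied constants independent of $\lambda$ and $\beta$.

1.) Let $\sigma$ run over the slopes on $H^i(Y,L_\lambda)$ and $\mu$ over the weights of $L_\lambda$, both with multiplicity. Then
$$
\sum_\sigma(\beta-\sigma)_+\le b_i\sum_\mu\big(\beta-\la\lambda-\mu,t\ra\big)_++O(\beta^s).
$$

2.) In the discrete series degree,
$$
\frac{|\chi|}{2\,l^s}\,\beta^s-O(\beta^{s-1})\le\max_\lambda d(\lambda,i,\beta)\le\Big(1+\frac1s\Big)^s\frac{|\chi|}{s!\,\Pi}\,\beta^s+O(\beta^{s-1}).
$$
In all other degrees $\max_\lambda d(\lambda,i,\beta)=O(\beta^{s-1})$.

3.) Let $F$ be an imaginary quadratic field in which $p$ splits, let $s\ge2$ and $\G={\rm Res}_{F/\Q}{\rm SL}_2\times{\rm SL}_2^{s-2}$. Then $\max_\lambda d(\lambda,s-1,\beta)$ has exact order $\beta^{s-1}$ as $\beta\to\infty$.}

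\medskip

Part 1.) is, up to the error term, the Legendre transform of an inequality ``Newton above Hodge'', in which the Hodge multiplicities are $b_i$ times the weight multiplicities. Part 2.) addresses the question in [M 2] at Iwahori level: the best leading coefficient is $|\chi|$, up to factors which depend only on the numbers $\la\alpha,t\ra$.

\pp{(0.3)} As in [Bu], [M 1] and [M 2], we control slopes by the cohomology of finite modules $\Ltr$, the truncations of $L_\lambda$ (cf. (1.3)). Their length is $O(r^{s+1})$, and the exponent $s$ in [M 2] results from bounding cohomology by cochains. We determine instead how much of the cochain complex cancels. Let $\K$ be a sufficiently small uniform open subgroup of $\G'(E)$.

\pp{Proposition A }(cf. (2.4)). {\it The kernel of a fixed non-zero element of the Iwasawa algebra $\Z_p[[\K]]$ on $\Ltr$ has length $O(r^s)$, uniformly in $\lambda$.}

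\pp{Proposition B }(cf. (3.3)). {\it Let $\Gamma\le\G(\OO)\cap t^{-1}\G(\OO)t$ be a torsion-free arithmetic subgroup of $\G'(\Q)$ with $L^2$-Betti numbers $b_i^{(2)}(\Gamma)$. Then, uniformly in $\lambda$,}
$$
\len H^i(\Gamma,\Ltr)=b_i^{(2)}(\Gamma)\,\len\Ltr+O(r^s).
$$

To prove Proposition A we write the element as a differential operator of infinite order on the big cell and compute one large minor of its matrix at a generic point. The constant $b_i$ in Theorem 2 comes from factoring the Hecke operator along a segment in the Bruhat--Tits building and applying Proposition B in each alcove.

\pp{(0.4)} Several ideas are taken from work on Betti numbers in characteristic $0$. The use of ranks over Iwasawa algebras is due to Calegari and Emerton (cf. [C-E]). We follow the version in [B-L-L-S], including its reduction from matrices to scalars. The closest precedent for Proposition A is Fu's bound for the multiplicities of algebraic representations in Iwasawa modules over products of ${\rm SL}_2$ (cf. [F]). Our Lemma (2.2) is a form of the faithfulness theorem of Ardakov and Wadsley (cf. [A-W]), for which we give a short direct proof, combined with Fu's use of compactness in the weight. Obtaining lower bounds from the average slope of classical forms is the method of [L-W-X] and [Y].

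\pp{(0.5)} Some natural questions remain open. We do not determine the exact leading coefficient in Theorem 2, 2.). We show that the main term in Theorem 2, 1.) gives the best bound uniform in $\lambda$ when $s=1$ (cf. (5.4)), but we have not been able to prove this for $s>1$. For an individual group such as ${\rm SL}_3$ the true exponent may be smaller than $s-1$. We do not treat local constancy of the dimensions, for which see [M 3].

\section{Truncation of irreducible representations}

{\bf (1.1) Notations. } We keep $\G,\G',E,\OO,\T,\Phi^+$ and $s$ from (0.2).

\begin{itemize}
\item The valuation satisfies $v_p(p)=1$. The length of finite $\OO$-modules is normalized by $\len(\OO/a\OO)=v_p(a)$, so it is unchanged by extension of scalars.

\item $\U$ and $\U^-$ are the unipotent subgroups belonging to $\Phi^+=\{\alpha_1,\dots,\alpha_s\}$ and to $-\Phi^+$, and $u_\alpha$ is the root homomorphism of $\alpha$ over $\OO$. The product $n(x)=u_{\alpha_1}(x_1)\cdots u_{\alpha_s}(x_s)$ gives coordinates $x=(x_1,\dots,x_s)$ on $\U$. The big cell $\U^-\T\U$ is open in $\G/\OO$ and dense in both fibres.

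\item For $j\in\N_0^s$ we use the multi-index notations $x^j$, $\partial^j$, $j!$ and $|j|$. We write $\OO\la x\ra$ for the $p$-adic completion of $\OO[x]$, and $v_p$ also for its Gauss valuation. ${\cal P}_R\subset\OO[x]$ is the module of polynomials of degree $<R$ in each variable.

\item Implied constants never depend on $\lambda$, $r$, $R$ or $\beta$.
\end{itemize}

\pp{(1.2) A lattice of polynomials. } Let $\lambda$ be dominant. Choose a non-zero linear form $\ell$ on $L_\lambda$ which vanishes on all weight spaces except the highest. For $v\in L_\lambda$ put $F_v(g)=\ell(gv)$ and $f_v(x)=F_v(n(x))\in E[x]$. Then
\begin{equation}\label{cell}
F_v(n^-\tau\, n(x))=\lambda(\tau)f_v(x)\qquad(n^-\in\U^-,\ \tau\in\T).
\end{equation}
The big cell is dense and $L_\lambda$ is irreducible, so $v\mapsto f_v$ is injective. Hence
$$
L_\lambda(\OO)=\{v\in L_\lambda:\ f_v\in\OO[x]\}
$$
is a lattice in $L_\lambda$, and $L_\lambda(\OO)/p^r$ embeds in $\OO[x]/p^r$ for all $r\in\N$.

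\pp{Lemma. }{\it 1.) If $v$ has weight $\mu$, then $f_v$ only involves monomials $x^m$ with $\sum_km_k\alpha_k=\lambda-\mu$. In particular, $L_\lambda(\OO)$ is the direct sum of its weight spaces $L_\lambda(\OO,\mu)$.

2.) $L_\lambda(\OO)$ is stable under $\G(\OO)$.}

\pf 1.) We have $F_v(\tau n(x)\tau^{-1})=(\lambda-\mu)(\tau)f_v(x)$, and conjugation by $\tau$ multiplies $x_k$ by $\alpha_k(\tau)$.

2.) The special fibre of $\G/\OO$ is integral and meets the big cell. So a function in $E[\G]$ lies in $\OO[\G]$ as soon as its restriction to the big cell has integral coefficients. By (\ref{cell}), $v\in L_\lambda(\OO)$ is therefore equivalent to $F_v\in\OO[\G]$. This condition is preserved by right translation by $\G(\OO)$. \eop

\pp{(1.3) The truncation. } For $t\in\T(E)$ we define the lattice
$$
L_\lambda(t)=\lambda(t)\,t^{-1}L_\lambda(\OO)=\bigoplus_\mu(\lambda-\mu)(t)\,L_\lambda(\OO,\mu).
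$$
It is stable under $t^{-1}\G(\OO)t$. Now let $t$ be strictly dominant, so that $L_\lambda(t)\subseteq L_\lambda(\OO)$. For $r\in\N$ we put
$$
\Ltr=\big(L_\lambda(t)+p^rL_\lambda(\OO)\big)/p^rL_\lambda(\OO).
$$
This is a module for the compact group $K_t=\G(\OO)\cap t^{-1}\G(\OO)t$. It is a variant of the truncation in [M 1], with the relative height of $\mu$ replaced by $\la\lambda-\mu,t\ra$ and with a different integral form of $L_\lambda$. Its length is $W_{\lambda,t}(r)$, where
$$
W_{\lambda,t}(\beta)=\sum_\mu\big(\beta-\la\lambda-\mu,t\ra\big)_+
$$
and $\mu$ runs over the weights of $L_\lambda$ with multiplicity.

Only weights with $\la\lambda-\mu,t\ra<r$ contribute to $\Ltr$. By (1.2) Lemma, $v\mapsto f_v$ therefore gives an embedding
\begin{equation}\label{emb}
\Ltr\hookrightarrow{\cal P}_R/p^r,\qquad R=\big\lceil r/\min_{\alpha\in\Phi^+}\la\alpha,t\ra\big\rceil.
\end{equation}
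In particular, $\Ltr$ is generated over $\OO$ by $O(r^s)$ elements.

By the same Lemma, the number of weights with $\la\lambda-\mu,t\ra\le\beta$ is at most the number of $m\in\N_0^s$ with $\sum_km_k\la\alpha_k,t\ra\le\beta$. With $\Pi=\prod_k\la\alpha_k,t\ra$, the latter number is $\beta^s/(s!\,\Pi)+O((\beta+1)^{s-1})$. Integration yields, for $\beta\ge0$,
\begin{equation}\label{W}
\begin{aligned}
W_{\lambda,t}(\beta)&\le\frac{\beta^{s+1}}{(s+1)!\,\Pi}+O((\beta+1)^s),\\
W_{\lambda,t}(\beta+1)&\le W_{\lambda,t}(\beta)+O((\beta+1)^s).
\end{aligned}
\end{equation}

\section{The Iwasawa algebra acting on truncations}

{\bf (2.1) Differential operators. } We fix a strictly dominant $t$ and a uniform open pro-$p$ subgroup $\K$ of $K_t\cap\G'(E)$ whose elements are $\equiv1\pmod{p^3}$. The group $\K$ is torsion-free, and $\Lambda=\Z_p[[\K]]$ is a left and right Noetherian domain (cf. [D-dS-M-S], ch. 4 and 7). We view the elements of $\Lambda$ as measures on $\K$. They act on $L_\lambda(\OO)$ and on $\Ltr$ by integration.

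For $g\in\K$ the point $n(x)g\in\G(\OO\la x\ra)$ is congruent to $n(x)$ modulo $p^3$. Every maximal ideal of $\OO\la x\ra$ contains $p$, so this point lies in the big cell:
$$
n(x)g=n^-\,\tau(x,g)\,n(x\cdot g),\qquad \tau(x,g)\equiv1,\quad x\cdot g\equiv x\pmod{p^3}.
$$
Modulo $p^k$ the factors only depend on $g$ modulo $p^k$, so they are continuous in $g$. Characters of $\T$ map $\tau(x,g)$ into $1+p^3\OO\la x\ra$. Hence the unit $\lambda(\tau(x,g))$ is defined for all $\lambda$ in the compact set ${\cal W}=X(\T)\otimes\Z_p$, and it is continuous in $(\lambda,g)$.

For $\delta\in\Lambda$ and $\lambda\in{\cal W}$ we define $\delta_\lambda:\OO[x]\to\OO\la x\ra$ by
$$
\delta_\lambda f=\int_\K\lambda(\tau(x,g))\,f(x\cdot g)\,d\delta(g).
$$
If $\lambda\in X(\T)$ is dominant, then (\ref{cell}) shows that
\begin{equation}\label{comp}
f_{\delta v}=\delta_\lambda f_v\qquad(v\in L_\lambda(\OO)).
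\end{equation}
Taylor's formula gives $\delta_\lambda=\sum_ja_j\partial^j$, where
$$
a_j=a_j(\lambda)=\frac1{j!}\int_\K\lambda(\tau(x,g))\,(x\cdot g-x)^j\,d\delta(g).
$$
Each $a_j$ is continuous in $\lambda$. Since $v_p(j!)\le|j|$, we have
\begin{equation}\label{decay}
v_p(a_j)\ge2|j|.
\end{equation}

\pp{(2.2) Lemma. }{\it Let $\delta\ne0$. There is $c>0$ such that for every $\lambda\in{\cal W}$ some $j$ satisfies $v_p(a_j(\lambda))\le c$.}

\pf By continuity and compactness it is enough to show that for each $\lambda$ some $a_j(\lambda)$ is non-zero. Let ${\cal F}$ be the completion of the fraction field of $\OO\la x\ra$ for the Gauss valuation.

The continuous map $\K\to{\cal F}^s$, $g\mapsto x\cdot g-x$, is injective. Indeed, if $x\cdot g=x\cdot g'$, then $g$ and $g'$ agree on the image of $\U(\OO)$ in the flag variety $\U^-\T\backslash\G$, which is Zariski dense. So $g'g^{-1}$ acts trivially on the flag variety and lies in the finite centre of $\G'$. As $\K$ is torsion-free, $g=g'$.

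Kaplansky's theorem says that a unital algebra of continuous ${\cal F}$-valued functions on a profinite set is uniformly dense if it separates points (cf. [Kap]). Thus the functions $g\mapsto(x\cdot g-x)^j$ span a dense subspace of $C(\K,{\cal F})$. This remains true after multiplication by the invertible function $g\mapsto\lambda(\tau(x,g))$. If all $a_j(\lambda)$ vanished, $\delta$ would annihilate $C(\K,{\cal F})$, contrary to $\delta\ne0$. \eop

\pp{(2.3) Lemma. }{\it Let $\delta\ne0$ and let $c$ be as in (2.2). For all $\lambda\in{\cal W}$ and $r,R\in\N$, the kernel of $\delta_\lambda:{\cal P}_R/p^r\to\OO\la x\ra/p^r$ has length at most $3cR^s+crR^{s-1}$.}

\pf {\it 1. A leading term.} Choose $\eta\in(0,1)^s$ such that $1,\eta_1,\dots,\eta_s$ are linearly independent over $\Q$. By (\ref{decay}) we have $v_p(a_j)-\eta\cdot j\ge|j|$, and the finite values of the left hand side are pairwise distinct. So it takes its minimum at a unique index $\kappa$, and this minimum is at most $c$. It follows that
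\begin{equation}\label{lead}
|\kappa|\le c,\qquad v_p(a_\kappa)\le2c.
\end{equation}
The length of the kernel does not change under a finite unramified extension of $\OO$. We may therefore assume that there is $\xi\in\OO^s$ with $v_p(a_\kappa(\xi))=v_p(a_\kappa)$. Put $w=x-\xi$ and expand $a_j=\sum_ma_{j,m}w^m$. Then
$$
v_p(a_{j,m})\ge v_p(a_j),\qquad v_p(a_{\kappa,0})=v_p(a_\kappa).
$$
The monomials $w^n$ with all $n_i<R$ form a basis of ${\cal P}_R$.

\medskip

{\it 2. A determinant.} Let $A_{k,n}$ be the coefficient of $w^k/k!$ in $\delta_\lambda\big(w^{n+\kappa}/(n+\kappa)!\big)$. Thus
$$
A_{k,n}=\sum a_{j,m}\,\frac{k!}{(k-m)!},
$$
where the finite sum runs over the pairs $(j,m)$ with $j\le n+\kappa$ and $k-n=\kappa-j+m$. For every such pair,
$$
v_p(a_{j,m})+\eta\cdot(k-n)\ \ge\ \big(v_p(a_j)-\eta\cdot j\big)+\eta\cdot\kappa+\eta\cdot m\ \ge\ v_p(a_\kappa),
$$
and equality holds throughout exactly when $(j,m)=(\kappa,0)$. Hence
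$$
v_p(A_{n,n})=v_p(a_\kappa),\qquad v_p(A_{k,n})+\eta\cdot(k-n)>v_p(a_\kappa)\quad(k\ne n).
$$
Let $\Omega=\{n\in\N_0^s:\ n_i<R-\kappa_i\mbox{ for all }i\}$. For any permutation $\pi$ of $\Omega$ we have $\sum_{n\in\Omega}\eta\cdot(\pi(n)-n)=0$. So in the expansion of $\det(A_{k,n})_{k,n\in\Omega}$ the diagonal term has strictly smaller valuation than all others, and
$$
v_p\big(\det(A_{k,n})_{k,n\in\Omega}\big)=\#\Omega\cdot v_p(a_\kappa)\le2cR^s.
$$

{\it 3. Removing the factorials.} Let $\phi:{\cal P}_R\to\OO^\Omega$ send $f$ to the coefficients of $w^k$, $k\in\Omega$, in $\delta_\lambda f$. The maximal minor of $\phi$ belonging to the monomials $w^{n+\kappa}$, $n\in\Omega$, equals
$$
\det(A_{k,n})_{k,n\in\Omega}\cdot\prod_{n\in\Omega}\frac{(n+\kappa)!}{n!}.
$$
For each $i$, the product of the numbers $(n_i+1)\cdots(n_i+\kappa_i)$ over $0\le n_i<R-\kappa_i$ divides $(R!)^{\kappa_i}$. So the second factor has valuation at most $|\kappa|R^{s-1}v_p(R!)\le cR^s$. Hence the cokernel of $\phi$ has length at most $3cR^s$, and the image of $\phi$ modulo $p^r$ has length at least $r\,\#\Omega-3cR^s$. The kernel of $\phi$ modulo $p^r$ therefore has length at most
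$$
r(R^s-\#\Omega)+3cR^s\le r|\kappa|R^{s-1}+3cR^s.
$$
It contains the kernel of $\delta_\lambda$ modulo $p^r$, and (\ref{lead}) gives the claim. \eop

\medskip

Combining the Lemma with (\ref{emb}) and (\ref{comp}), we obtain

\pp{(2.4) Proposition. }{\it Let $0\ne\delta\in\Lambda$. For all dominant $\lambda$ and all $r\in\N$, the kernel of $\delta$ on $\Ltr$ has length $O(r^s)$.} \eop

\section{Cohomology of the truncated representations}

{\bf (3.1) $L^2$-Betti numbers. } We call a subgroup of $\G'(E)$ {\it admissible} if it is conjugate in $\G(E)$ to a torsion-free arithmetic subgroup of $\G'(\Q)$. We use the following known results, in which $\Gamma$ is admissible.

\begin{itemize}
\item[(a)] The trivial module $\Z$ has a finite resolution by finitely generated free $\Z\Gamma$-modules (cf. [B-S]). If their ranks are $n_i$, then $H^\bullet(\Gamma,M)$ is computed by a complex $(M^{n_i})_i$ whose differentials are matrices $D_i$ over $\Z\Gamma$, independent of $M$. Moreover, $\chi(\Gamma)=\sum(-1)^in_i=\sum(-1)^ib_i^{(2)}(\Gamma)$.

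\item[(b)] $b_i^{(2)}(\Gamma)\ne0$ if and only if $i$ is the discrete series degree (cf. [Bo]; see [Kam] for the statement for non-uniform lattices). In that degree it equals $|\chi(\Gamma)|$.

\item[(c)] If $(\Gamma_m)$ is a descending chain of normal subgroups of finite index with trivial intersection, then $\dim H^i(\Gamma_m,\Q)/[\Gamma:\Gamma_m]$ tends to $b_i^{(2)}(\Gamma)$ (cf. [L]).

\item[(d)] Let $Q$ be the skew field of fractions of $\Lambda$, and let $\K_m$ be the principal congruence subgroups of $\K$ for an embedding into some ${\rm GL}_n(\Z_p)$. For a finitely generated $\Lambda$-module $M$, the $\Z_p$-rank of its $\K_m$-coinvariants is $(\dim_Q(Q\otimes_\Lambda M)+o(1))\,[\K:\K_m]$. This is a theorem of Harris (cf. [B-L-L-S], Theorem 2.1). It holds for right modules as well.
\end{itemize}

\pp{(3.2) Lemma. }{\it Let $D$ be a matrix over $\Lambda$ with $n$ columns and of rank $k$ over $Q$. Then
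$$
\len D\big((\Ltr)^n\big)\ge k\,\len\Ltr-O(r^s).
$$}

\pf We may assume $k>0$. There are matrices $A_0,B_0$ over $Q$ with $A_0DB_0=1_k$. By the Ore conditions we can write $A_0=\delta_1^{-1}A$ and $B_0=B\delta_2^{-1}$ with matrices $A,B$ over $\Lambda$ and non-zero $\delta_1,\delta_2\in\Lambda$. Then $ADB=\delta\,1_k$ with $\delta=\delta_1\delta_2\ne0$. So the image of $D$ has length at least $k\,\len(\delta\Ltr)$, and (2.4) Proposition applies. \eop

\pp{(3.3) Proposition. }{\it Let $t$ be strictly dominant and let $\Gamma\le K_t$ be admissible. For all $i$, all dominant $\lambda$ and all $r\in\N$,
$$
\len H^i(\Gamma,\Ltr)=b_i^{(2)}(\Gamma)\,W_{\lambda,t}(r)+O(r^s).
$$}

\pf Suppose first that $i$ is not the discrete series degree and that $\Gamma\le\K$. Let $k_i$ be the rank of $D_i$ over $Q$ and put $M_m=\Q_p[\K/\K_m]$. Applying (d) to the cokernels of $D_i$ and $D_{i-1}$ gives
$$
\lim_{m\to\infty}\frac{\dim H^i(\Gamma,M_m)}{\dim M_m}=n_i-k_i-k_{i-1}.
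$$
As a $\Gamma$-module, $M_m$ is a sum of copies of $\Q_p[\Gamma/\Gamma_m]$, where $\Gamma_m=\Gamma\cap\K_m$. By Shapiro's Lemma and (c) the limit is $b_i^{(2)}(\Gamma)$, which vanishes by (b). Now (3.2) Lemma, applied to $D_i$ and $D_{i-1}$, yields
$$
\len H^i(\Gamma,\Ltr)\le(n_i-k_i-k_{i-1})\len\Ltr+O(r^s)=O(r^s).
$$

Next we drop the assumption $\Gamma\le\K$. The subgroup $\Gamma'=\Gamma\cap\K$ has finite index, and the kernel of the restriction $H^i(\Gamma,\Ltr)\to H^i(\Gamma',\Ltr)$ is killed by $[\Gamma:\Gamma']$. This kernel is a subquotient of $(\Ltr)^{n_i}$, so it has $O(r^s)$ generators and hence length $O(r^s)$. This proves the claim outside the discrete series degree.

The claim in that degree then follows from (a) and the identity
$$
\sum_i(-1)^i\len H^i(\Gamma,\Ltr)=\chi(\Gamma)\,\len\Ltr.
$$
This completes the proof. \eop

\section{The Hecke operator on cohomology}

{\bf (4.1) Elementary divisors. } Let $\phi:M\to M'$ be a homomorphism of free $\OO$-modules of finite rank, and let $e_1\le e_2\le\cdots$ be the valuations of its non-zero elementary divisors. Then $e_1+\dots+e_n$ is the least valuation $v_p(\wedge^n\phi)$ of an $n\times n$ minor of $\phi$. For $\beta\ge0$ we put
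$$
S_\beta(\phi)=\sum_j(\beta-e_j)_+=\max_{n\ge0}\big(n\beta-v_p(\wedge^n\phi)\big).
$$
For $r\in\N$ the number $S_r(\phi)$ is the length of the image of $M$ in $M'/p^r$.

\pp{Lemma. }{\it 1.) $S_{\beta+\beta'}(\phi'\phi)\le S_\beta(\phi)+S_{\beta'}(\phi')$. Since $S_0=0$, composing $\phi$ on either side with a homomorphism does not increase $S_\beta(\phi)$.

2.) If $M=M'$ and $\sigma$ runs over the slopes of $\phi$, then $\sum_\sigma(\beta-\sigma)_+\le S_\beta(\phi)$.}

\pf Part 1.) follows from $v_p(\wedge^n(\phi'\phi))\ge v_p(\wedge^n\phi)+v_p(\wedge^n\phi')$. For part 2.), the sum of the $n$ smallest slopes is the valuation of an eigenvalue of $\wedge^n\phi$, so it is at least $v_p(\wedge^n\phi)$. \eop

\pp{(4.2) Change of lattice. } For a $\Gamma$-stable lattice $M\subset L_\lambda$ we write $H^i(\Gamma,M)_{\rm int}$ for the image of $H^i(\Gamma,M)$ in $H^i(\Gamma,L_\lambda)$. For arithmetic $\Gamma$ it is a lattice.

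\pp{Proposition. }{\it Let $t$ be strictly dominant, let $\Gamma\le K_t$ be admissible, and let $\iota$ be the inclusion $H^i(\Gamma,L_\lambda(t))_{\rm int}\to H^i(\Gamma,L_\lambda(\OO))_{\rm int}$. Then, for $\beta\ge0$,
$$
S_\beta(\iota)\le b_i^{(2)}(\Gamma)\,W_{\lambda,t}(\beta)+O((\beta+1)^s).
$$}

\pf By monotonicity and (\ref{W}) we may assume that $\beta=r\in\N$. The image of $\iota$ modulo $p^r$ is a quotient of the image of $H^i(\Gamma,L_\lambda(t))$ in $H^i(\Gamma,L_\lambda(\OO))/p^r$. The latter group embeds in $H^i(\Gamma,L_\lambda(\OO)/p^r)$, and the map $L_\lambda(t)\to L_\lambda(\OO)/p^r$ factors through $\Ltr$. Hence $S_r(\iota)\le\len H^i(\Gamma,\Ltr)$, and (3.3) Proposition gives the claim. \eop

\pp{(4.3) Iwahori level. } In the rest of this section $\G$ is semisimple and split over $\Q_p$. The model, the torus and the $u_\alpha$ are defined over $\Z_p$, and $t\in\T(\Q_p)$ is strictly dominant. Let $I\le\G(\Z_p)$ be the preimage of $(\U^-\T)({\mathbb F}_p)$. We fix a compact open subgroup $K^p\le\G({\mathbb A}_f^p)$ which is sufficiently small, in the sense that $\G(\Q)\cap gK^pg^{-1}$ is torsion-free for all $g\in\G({\mathbb A}_f^p)$.

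For a compact open subgroup $K\le\G(\Q_p)$ put
$$
Y_K=\G(\Q)\backslash\big(X\times\G({\mathbb A}_f)/K^pK\big),\qquad Y=Y_I.
$$
A $K$-module $M$ defines a local system on $Y_K$. We have $H^i(Y_K,M)=\bigoplus_aH^i(\Gamma_a,M)$, where the $\Gamma_a\le K$ are admissible groups, one for each of the finitely many components. If $K$ is conjugate to $I$, then $Y_K\cong Y$, and (3.1) gives $\sum_ab_i^{(2)}(\Gamma_a)=b_i$, with $b_i$ as in (0.2).

The space $V=\varinjlim_KH^i(Y_K,L_\lambda)$ is a smooth representation of $\G(\Q_p)$ with $V^K=H^i(Y_K,L_\lambda)$. For a $K$-stable lattice $M\subset L_\lambda$ let $V(K,M)\subset V^K$ be the image of $H^i(Y_K,M)$. Then $gV(K,M)=V(gKg^{-1},gM)$ for $g\in\G(\Q_p)$. For two compact open subgroups we put
$$
[K',K]=\sum_{k\in K'/K'\cap K}k\ :\ V^K\to V^{K'}.
$$
This is restriction to $K'\cap K$ followed by corestriction. So it maps $V(K,M)$ to $V(K',M)$ whenever $M$ is stable under both groups. The normalized Hecke operator on $V^I=H^i(Y,L_\lambda)$ is
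$$
\TT=\lambda(t)\,[I,t^{-1}It]\circ t^{-1},
$$
that is, $\lambda(t)$ times the action of the double coset $It^{-1}I$. If $\G$ is simply connected and $\Q$-split and $t\in\T(\Q)\cap K^p$, then strong approximation identifies $\TT$ with the operator $\lambda(t)\Gamma t\Gamma$ of [M 1] for $\Gamma=\G(\Q)\cap K^pI$.

\pp{(4.4) Proposition. }{\it The slopes $\sigma$ of $\TT$ on $H^i(Y,L_\lambda)$ are non-negative, and for $\beta\ge1$
$$
\sum_\sigma(\beta-\sigma)_+\le b_i\,W_{\lambda,t}(\beta)+O(\beta^s).
$$}

\pf {\it 1. A chain of Iwahori subgroups.} Let $y\in X_*(\T)\otimes\R$ satisfy $\la\alpha,y\ra\notin\Z$ for all roots $\alpha$. Let $I_y$ be the Iwahori subgroup generated by $\T(\Z_p)$ and the $u_\alpha(a)$ with $a\in\Q_p$ and $v_p(a)+\la\alpha,y\ra\ge0$. All these groups are conjugate, and $I_y=(I_y\cap\U^-)\,\T(\Z_p)\,(I_y\cap\U)$, where the outer factors are the products of the indicated root subgroups (cf. [I-M]).

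Choose a rational point $y_0$ with $-1<\la\alpha,y_0\ra<0$ for all $\alpha\in\Phi^+$, so that $I_{y_0}=I$. Define $z\in X_*(\T)$ by $\la\nu,z\ra=\la\nu,t\ra$; then $I_{y_0+z}=t^{-1}It$. Put $y(\theta)=y_0+(1-\theta)z$. Let $\theta_1<\dots<\theta_{m-1}$ be the values in $(0,1)$ at which some $\la\alpha,y(\theta)\ra$ is an integer, and put $\theta_0=0$, $\theta_m=1$. Let $I_j$ be the group $I_{y(\theta)}$ for $\theta_{j-1}<\theta<\theta_j$. Thus $I_1=t^{-1}It$ and $I_m=I$.

As $j$ increases, the groups $N_j^-=I_j\cap\U^-$ increase and the groups $I_j\cap\U$ decrease. Hence $I_k/(I_k\cap I_j)=N_k^-/N_j^-$ for $j<k$, and therefore
\begin{equation}\label{chain}
[I_m,I_1]=[I_m,I_{m-1}]\circ\dots\circ[I_2,I_1].
\end{equation}

{\it 2. A chain of lattices.} The $\theta_j$ are rational. After enlarging $E$, independently of $\lambda$, we can choose $t_j\in\T(E)$ with $\la\nu,t_j\ra=\la\nu,y(\theta_j)\ra$ for all $\nu$. Put $M_j=L_\lambda(t_j)$ for $0\le j\le m$. Then
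$$
M_0\subseteq M_1\subseteq\dots\subseteq M_m,\qquad \lambda(t)t^{-1}M_m=M_0.
$$
The group $t_j^{-1}\G(\OO)t_j$ contains $\T(\Z_p)$ and all $u_\alpha(a)$ with $v_p(a)+\la\alpha,y(\theta_j)\ra\ge0$. Letting $\theta$ tend to the ends of $(\theta_{j-1},\theta_j)$, we see that
$$
I_j\le t_{j-1}^{-1}\G(\OO)t_{j-1}\cap t_j^{-1}\G(\OO)t_j.
$$
So $I_j$ stabilizes $M_{j-1}$ and $M_j$. Let $\iota_j:V(I_j,M_{j-1})\to V(I_j,M_j)$ be the inclusion.

Put $\epsilon_j=\theta_j-\theta_{j-1}$ and $\tau_j=t_{j-1}t_j^{-1}$. Then $\la\nu,\tau_j\ra=\epsilon_j\la\nu,t\ra$, so $\tau_j$ is strictly dominant and $W_{\lambda,\tau_j}(\epsilon_j\beta)=\epsilon_jW_{\lambda,t}(\beta)$. Conjugation by $t_j$ carries $I_j$ into $K_{\tau_j}$, and $\lambda(t_j)^{-1}t_j$ carries the pair $M_{j-1}\subseteq M_j$ to $L_\lambda(\tau_j)\subseteq L_\lambda(\OO)$. Applying (4.2) Proposition to each component of $Y_{I_j}$, we obtain
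\begin{equation}\label{step}
S_{\epsilon_j\beta}(\iota_j)\le\epsilon_j\,b_i\,W_{\lambda,t}(\beta)+O(\beta^s).
\end{equation}

{\it 3. Conclusion.} By (\ref{chain}), the operator $\TT$ on the lattice $V(I,M_m)$ is the composite of the homomorphisms
\begin{multline*}
V(I,M_m)\xrightarrow{\lambda(t)t^{-1}}V(I_1,M_0)\xrightarrow{\iota_1}V(I_1,M_1)\\
\xrightarrow{[I_2,I_1]}V(I_2,M_1)\xrightarrow{\iota_2}\cdots\xrightarrow{\iota_m}V(I_m,M_m).
\end{multline*}
In particular it preserves this lattice, so its slopes are non-negative. Since $\sum_j\epsilon_j=1$, (4.1) Lemma gives $\sum_\sigma(\beta-\sigma)_+\le\sum_jS_{\epsilon_j\beta}(\iota_j)$. The claim follows from (\ref{step}). \eop

\medskip

This is part 1.) of Theorem 2. The lower bounds will come from the following

\pp{(4.5) Lemma. }{\it If $\beta\ge2(\la\lambda,t\ra+l)$, then $d(\lambda,i,\beta)\ge\frac12\dim H^i(Y,L_\lambda)$.}

\pf The class of $t^{-1}$ in the extended affine Weyl group has length $l$. In the Iwahori--Hecke algebra, $It^{-1}I$ is therefore the product of an element of finite order and of $l$ elements $T$ with $(T-p)(T+1)=0$ (cf. [I-M]). So its determinant on $H^i(Y,L_\lambda)$ has valuation at most $l\dim H^i(Y,L_\lambda)$, and the average slope of $\TT$ is at most $\la\lambda,t\ra+l\le\beta/2$. As the slopes are non-negative, at most half of them exceed $\beta$. \eop

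\section{Growth of slope spaces}

{\bf (5.1) Proof of Theorem 1. } We return to a general reductive group $\G$, with $\Gamma$, $h$ and $t$ as in Theorem 1. Write $h=k_1tk_2$ with $k_1,k_2\in\G(\OO)$, and put $\Gamma_h=\Gamma\cap h^{-1}\Gamma h$. The double coset $\Gamma h\Gamma$ acts on cohomology by sending a cocycle $c$ to the cocycle
$$
(\gamma_0,\dots,\gamma_i)\mapsto h^{-1}c(h\gamma_0h^{-1},\dots,h\gamma_ih^{-1})
$$
of $\Gamma_h$, and then corestricting to $\Gamma$. This is the action used in [M 1], (5.2).

Choose a torsion-free subgroup $\Gamma'\le\Gamma_h$ of finite index $n$. We have $\lambda(t)h^{-1}L_\lambda(\OO)=k_2^{-1}L_\lambda(t)$, and restriction from $\Gamma_h$ to $\Gamma'$ followed by corestriction is multiplication by $n$. Hence $n\TT$ factors as
\begin{multline*}
H^i(\Gamma,L_\lambda(\OO))_{\rm int}\to H^i(\Gamma',k_2^{-1}L_\lambda(t))_{\rm int}\\
\xrightarrow{\ \iota\ }H^i(\Gamma',L_\lambda(\OO))_{\rm int}\to H^i(\Gamma,L_\lambda(\OO))_{\rm int}.
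\end{multline*}
The group $k_2\Gamma'k_2^{-1}$ is admissible and lies in $K_t$, so (4.2) Proposition applies to $\iota$.

Put $\beta'=2\beta+v_p(n)$. The slopes of $n\TT$ are those of $\TT$ increased by $v_p(n)$. Thus (4.1) Lemma gives
$$
\beta\,d(\lambda,i,\beta)\le S_{\beta'}(n\TT)\le S_{\beta'}(\iota)\le b_i^{(2)}(\Gamma')\,W_{\lambda,t}(\beta')+O(\beta^s).
$$
Outside the discrete series degree, the first term on the right vanishes by (3.1) (b). In that degree it is $O(\beta^{s+1})$ by (\ref{W}). Division by $\beta$ proves Theorem 1. \eop

\pp{(5.2) Proof of Theorem 2, 2.). } We are in the situation of (4.3). Apply (4.4) Proposition with $(1+1/s)\beta$ in place of $\beta$. Each slope $\le\beta$ contributes at least $\beta/s$ to the sum. Using (\ref{W}), we obtain for all $i$
\begin{equation}\label{upper}
d(\lambda,i,\beta)\le\Big(1+\frac1s\Big)^s\frac{b_i}{s!\,\Pi}\,\beta^s+O(\beta^{s-1}).
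\end{equation}
This gives both upper bounds.

For the lower bound we may assume that $\beta$ is large. Put
\begin{equation}\label{weight}
k=\Big\lfloor\frac{\beta}{2l}\Big\rfloor-1,\qquad\lambda=k\sum_{\alpha\in\Phi^+}\alpha.
\end{equation}
Then $\la\lambda,t\ra=kl$, so (4.5) Lemma applies. Weyl's dimension formula gives $\dim L_\lambda=(2k+1)^s$. Let $i$ be the discrete series degree. For $j\ne i$, (4.5) Lemma and (\ref{upper}) show that $\dim H^j(Y,L_\lambda)=O(\beta^{s-1})$. Since $\sum_j(-1)^j\dim H^j(Y,L_\lambda)=\chi\dim L_\lambda$, it follows that
\begin{equation}\label{total}
\dim H^i(Y,L_\lambda)=|\chi|\,(\beta/l)^s+O(\beta^{s-1}).
\end{equation}
By (4.5) Lemma, $d(\lambda,i,\beta)$ is at least half of this number. \eop

\pp{(5.3) Proof of Theorem 2, 3.). } The group $\G$ has $s$ positive roots and no discrete series degree, so the upper bound is contained in (\ref{upper}).

For the lower bound take $k$ and $\lambda$ as in (\ref{weight}). Then $L_\lambda$ is the tensor product of $s$ copies of ${\rm Sym}^{2k}$. We first note that it suffices to treat one level in each commensurability class of compact subgroups of the following kind. The group $K^p$ is contained in a product of maximal compact subgroups, one for each factor of $\G$. So the fundamental group of a component of $Y$ has finite index in a product $\Gamma_0\times\Gamma_1\times\dots\times\Gamma_{s-2}$, where $\Gamma_1,\dots,\Gamma_{s-2}$ are conjugate to ${\rm SL}_2(\Z)$ and $\Gamma_0$ is the stabilizer in ${\rm SL}_2(F)$ of an $\OO_F$-lattice in $F^2$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in $L_\lambda$, so it is enough to bound the cohomology of this product from below.

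For these Bianchi groups, base change from $\Q$ gives
$$
\dim H^1\big(\Gamma_0,{\rm Sym}^{2k}\otimes\overline{\rm Sym}{}^{2k}\big)\ge ck
$$
for some $c>0$ and all large $k$ (cf. [F-G-T], section 4). The same lower bound holds for $H^1({\rm SL}_2(\Z),{\rm Sym}^{2k})$ by the Eichler--Shimura isomorphism. The K\"unneth formula now yields $\dim H^{s-1}(Y,L_\lambda)\ge(ck)^{s-1}$, and (4.5) Lemma completes the proof. \eop

\pp{(5.4) Remarks. } 1.) Let $s=1$ and let $i$ be the discrete series degree, so that $\Pi=l$. For the weight (\ref{weight}) the average slope is at most $\beta/2$. Together with (\ref{total}), (4.4) Proposition and (\ref{W}), this gives
$$
\max_\lambda\sum_\sigma(\beta-\sigma)_+=\frac{|\chi|}{2\,\Pi}\,\beta^2+O(\beta).
$$
So the coefficient $b_i$ in Theorem 2, 1.) cannot be lowered in general.

\medskip

2.) The lower bounds also hold at the level $K=K_*(p)$ of [M 1]. This subgroup of $I$ has a factorization $K=\U^-(\Z_p)(K\cap\T)(K\cap\U)$ with $t(K\cap\U)t^{-1}\le K$. Hence $\U^-(\Z_p)/t^{-1}\U^-(\Z_p)t$ represents both $K/(K\cap t^{-1}Kt)$ and $I/(I\cap t^{-1}It)$, and the inclusion $V^I\subseteq V^K$ commutes with the Hecke operators. Thus, for a simply connected $\Q$-split group, $\Gamma=\G(\Q)\cap K^pK_*(p)$ and $h=t\in\T(\Q)\cap K^p$, the exponent $s$ of [M 2] is optimal if and only if $i$ is the discrete series degree.

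\bigskip\bigskip

{\Large\bf References}

\medskip

[A-W] Ardakov, K., Wadsley, S., Verma modules for Iwasawa algebras are faithful, M\"unster J. Math. {\bf 7} (2014); arXiv:1308.5104

[B-L-L-S] Bergeron, N., Linnell, P., L\"uck, W., Sauer, R., On the growth of Betti numbers in $p$-adic analytic towers, Groups Geom. Dyn. {\bf 8} (2014); arXiv:1204.3298

[Bo] Borel, A., The $L^2$-cohomology of negatively curved Riemannian symmetric spaces, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 10} (1985) 95--105

[B-S] Borel, A., Serre, J.-P., Corners and arithmetic groups, Comment. Math. Helv. {\bf 48} (1973) 436--491

[Bu] Buzzard, K., Families of modular forms, J. Th\'eor. Nombres Bordeaux {\bf 13} (2001) 43--52

[C-E] Calegari, F., Emerton, M., Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms, Ann. of Math. {\bf 170} (2009) 1437--1446

[D-dS-M-S] Dixon, J., du Sautoy, M., Mann, A., Segal, D., Analytic pro-$p$ groups, 2nd ed., Cambridge University Press 1999

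[F-G-T] Finis, T., Grunewald, F., Tirao, P., The cohomology of lattices in ${\rm SL}(2,{\mathbb C})$, Experiment. Math. {\bf 19} (2010); arXiv:0808.1204

[F] Fu, W., Sharp bounds for multiplicities of Bianchi modular forms, Ann. of Math. {\bf 200} (2024); arXiv:2201.11190

[Hi] Hida, H., Elementary theory of $L$-functions and Eisenstein series, Cambridge University Press 1993

[I-M] Iwahori, N., Matsumoto, H., On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups, Publ. Math. IH\'ES {\bf 25} (1965) 5--48

[Kam] Kammeyer, H., $L^2$-invariants of nonuniform lattices in semisimple Lie groups, Algebr. Geom. Topol. {\bf 14} (2014)

[Kap] Kaplansky, I., The Weierstrass theorem in fields with valuations, Proc. Amer. Math. Soc. {\bf 1} (1950) 356--357

[L-W-X] Liu, R., Wan, D., Xiao, L., The eigencurve over the boundary of weight space, Duke Math. J. {\bf 166} (2017); arXiv:1412.2584

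[L] L\"uck, W., Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. {\bf 4} (1994) 455--481

[M 1] Mahnkopf, J., On truncation of irreducible representations of Chevalley groups, J. Number Theory (2013); arXiv:1107.3549

[M 2] Mahnkopf, J., On truncation of irreducible representations of Chevalley groups II, arXiv:1312.1917

[M 3] Mahnkopf, J., Local constancy of dimension of slope subspaces of automorphic forms, Pacific J. Math. {\bf 289} (2017)

[P] Pande, A., Local constancy of dimensions of Hecke eigenspaces of automorphic forms, J. Number Theory {\bf 129} (2009) 15--27

[W] Wan, D., Dimension variation of classical and $p$-adic modular forms, Invent. Math. {\bf 133} (1998) 449--463

[Y] Ye, L., Slopes in eigenvarieties for definite unitary groups, arXiv:2004.12490

\end{document}
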